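\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newenvironment{stmt}{\par\medskip\refstepcounter{equation}\noindent{\bf(\theequation)}\ \itshape}{\par\medskip}
\newenvironment{defn}{\par\medskip\refstepcounter{equation}\noindent{\bf(\theequation)}\ {\em Definition}.\ }{\par\medskip}
\newcommand{\re}[1]{{\bf(\ref{#1})}}
\newcommand{\pf}{{\em Proof}.\ }
\newcommand{\fp}{\hfill$\Box$\par\medskip}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\noindent{\LARGE\bf Fat points in projective space\\[4pt] and sheaves on a rational scroll}

\setcounter{section}{-1}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section{Introduction}

Let $p_1,\dots,p_s$ be general points of complex projective space $\PP^n$, $n\ge2$, let $X$ be the blow-up at these points, and let $D=dH-\sum m_iE_i$ be a divisor on $X$. For $m_i\ge0$, the number $h^0(D)$ is the dimension of the space of forms of degree $d$ vanishing to order $m_i$ at $p_i$. The interpolation problem asks for its value.

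Adding points of multiplicity zero, we may suppose $s\ge n+1$. Call $D$ {\em standard} if $0\le m_i\le d$ and any $n+1$ of the $m_i$ add up to at most $(n-1)d$. Cremona transformations reduce the problem to this case. In the plane, Harbourne \cite{har} solved it for standard divisors with $\sum m_i<3d$, for any number of points. We will prove the corresponding theorem in every dimension.

Write $u_i=d-m_i$ and $u(I)=\sum_{i\in I}u_i$, and let $\binom Nn=0$ whenever $N<n$.

\begin{stmt}\label{main}
If $D$ is standard and $\sum m_i<(n+1)d$, then
\begin{align*}
h^0(D)={}&\sum_{I}(-1)^{|I|}\binom{n+d-u(I)-|I|}{n}\\
&+\sum_{a\ge1}\ \sum_{|T|=n+3}\ \sum_{I\subset T}(-1)^{|I|}
\binom{n+(2a+1)d-a\,u(T)-u(I)-2a-|I|}{n},
\end{align*}
where $I$ and $T$ run over subsets of $\{1,\dots,s\}$.
\end{stmt}

The first sum comes from the linear spans of the points. The second, in which only finitely many terms are nonzero, comes from the rational normal curves through $n+3$ of the points, their secant varieties, and the cones over these. The theorem has three consequences.

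1. It solves the interpolation problem for eight points in $\PP^4$. This was the last open case among those where $X$ is a Mori dream space. The others are covered by the results for the plane, by De Volder--Laface \cite{dl} for up to eight points in $\PP^3$, and by Sturmfels--Xu \cite{sx} and Laface--Postinghel--Santana S\'anchez \cite{lps} for up to $n+3$ points in $\PP^n$. The theorem also solves the problem for nine points in $\PP^5$, apart from the multiples of one divisor. See \re{small}.

2. For $s\ge n+5$ points of equal multiplicity $m$, and $n\ge3$, it proves the Fr\"oberg--Iarrobino conjecture \cite{iar} whenever $sm<(n+1)d$. See \re{fi}. The results of Chandler \cite{ch} and Brambilla--Dumitrescu--Postinghel \cite{bdp1} for arbitrary $s$ allow $\sum m_i$ to exceed $nd$ by at most $n$.

3. Brambilla, Dumitrescu and Postinghel \cite{bdp2} conjectured that for eight points in $\PP^4$ the dimension is a sum of binomial coefficients indexed by the Weyl cycles, that is, by the Cremona images of linear spans. We obtain such a formula \re{weyl} for all $n$ and $s$, for every linear system without fixed components in the range $\sum m_i<(n+1)d$.

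We prove nothing about standard divisors with $\sum m_i\ge(n+1)d$. Already for $n=2$ that range contains the hard part of the Segre--Harbourne--Gimigliano--Hirschowitz conjecture.

The proof places the points on an elliptic normal curve lying on a rational normal scroll. After some flips, $X$ then becomes a moduli space of rank 2 sheaves on the blown-up scroll. In \S1 we classify the numerical classes that will index the flips, and in \S2 we choose the scroll and its polarizations. In \S3 we vary the polarization along a ray, and obtain a chain of moduli spaces beginning with $\PP^n$. In \S4 we find ample classes on the last of these and deduce a vanishing theorem. In \S5 we compute Euler characteristics and return the points to general position. The consequences are drawn in \S6, and \S7 compares the construction with one of Mukai.

Two earlier ideas are used. Mukai \cite{muk} realized the blow-ups of $\PP^n$ at $n+3$ and $n+4$ points as moduli spaces of bundles. The technique of passing to a flipped model on which the higher cohomology vanishes, and adding up the changes in the Euler characteristic, is that of Thaddeus \cite[\S\S5--6]{th}.

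Pullbacks and strict transforms of a divisor class are denoted by the same letter. We write $1_I$ for the indicator vector of $I$, and $\mu(I)=\sum_{i\in I}\mu_i$ for any vector $\mu$. The letters $d,m_i,u_i$ always refer to the class under discussion. From \S2 until the end of the proof of \re{special}, we assume that $n$ is even and $n\ge4$.

\section{Numerical classes}

\begin{defn}
A {\em triple} is an element $\gamma=(a,\delta,\mu)$ of $\mathbb Z\times\mathbb Z\times\mathbb Z^s$. For a real class $A=dH-\sum m_iE_i$, put
\begin{gather*}
\ell(\gamma)=(2a+1)\delta+1-(n-1)a(a+1)-\sum\mu_i^2,\\
r(\gamma)=\delta-(n-1)a,\qquad k_A(\gamma)=\sum\mu_im_i-\delta d .
\end{gather*}
The {\em basic} triples are $\gamma_I=(0,|I|-1,1_I)$, for any $I$, and
\[\gamma_{a,T,I}=\bigl(a,\ (n+1)a+|I|-1,\ a1_T+1_I\bigr),\]
for $a\ge1$, $|T|=n+3$ and $I\subset T$.
\end{defn}

For a basic triple one finds, omitting $T$ when $a=0$, that
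\begin{equation}\label{basic}
\ell=0,\quad \sum\mu_i=\delta+2a+1,\quad r=2a+|I|-1,\quad k_A=(2a+1)d-a\,u(T)-u(I).
\end{equation}
So the right-hand side of \re{main} is the sum over all basic triples of
\[b_D(\gamma)=(-1)^{r+1}\binom{n+k_D(\gamma)-r-1}{n}.\]
This term vanishes when $k_D\le0\le r$.

For $|J|=n+1$, set $\kappa=\mu(J)-\delta$ and define the Cremona transform
\[c_J\gamma=\bigl(a-\kappa,\ \delta-(n-1)\kappa,\ \mu-\kappa1_J\bigr).\]

\begin{stmt}\label{crem}
The map $c_J$ is an involution which changes the sign of $\kappa$ and preserves $\ell$, $r$ and $\sum\mu_i-\delta-2a$. It satisfies
\[k_A(c_J\gamma)=k_A(\gamma)+\kappa\,(u(J)-2d).\]
If $a\ge1$ and $\ell\ge0$, then $\kappa\le a$.
\end{stmt}

\pf All but the last assertion follow by substitution. For the last, use the inequality $\mu_i^2\ge(2a+1)\mu_i-a(a+1)$, valid for integers, at each $i\in J$. It gives
\[0\le\ell\le 2a^2+2a+1-(2a+1)\kappa,\]
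and the right-hand side is negative if $\kappa\ge a+1$. \fp

\begin{defn}
A real class $A$ is {\em admissible} if $0<m_i<d$ for all $i$, if $u(J)\ge2d$ whenever $|J|=n+1$, and if $\sum m_i<(n+1)d$.
\end{defn}

Since $-K_X=(n+1)H-(n-1)\sum E_i$, if $D$ is as in \re{main}, then $D-\varepsilon K_X$ is admissible for all small $\varepsilon>0$. We record two properties of an admissible class. First, for every set $I$,
\begin{equation}\label{large}
u(I)>(|I|-n-1)d.
\end{equation}
Second, $m_1+\dots+m_j<\min(j,n+1)\,d$ for $j\ge1$. So by summation by parts, if $\mu_1\ge\dots\ge\mu_s\ge0$ are real and not all zero, then
\begin{equation}\label{abel}
\sum\mu_im_i<(\mu_1+\dots+\mu_{n+1})\,d.
\end{equation}

\begin{stmt}\label{class}
Let $A$ be admissible, and let $\gamma\ne0$ be a triple with $a\ge0$, $\ell\ge0$ and $k_A\ge0$. Then $\gamma$ is basic and $r(\gamma)\le n-2$.
\end{stmt}

\pf Normalize so that $d=1$ and $m_1\ge\dots\ge m_s$, and write $k=k_A$. We show that $\gamma$ is basic by induction on $a$. Consider three operations, all of which fix $a$.
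\begin{itemize}
\item Replace a negative $\mu_i$ by $0$. This increases both $\ell$ and $k$.
\item If $\mu_i\ge a+1$, subtract 1 from $\mu_i$ and from $\delta$. This increases $k$, and adds $2(\mu_i-a-1)$ to $\ell$.
\item Put the $\mu_i$ in decreasing order. This fixes $\ell$ and does not decrease $k$.
\end{itemize}
They lead to a nonzero triple with $a\ge\mu_1\ge\dots\ge\mu_s\ge0$. If that triple is basic, then $\ell$ was never increased. So apart from the permutation we only lowered some entries from $a+1$ to $a$, and the original triple was basic too. We may therefore assume these inequalities.

If $a=0$, then $\mu=0$, and $\ell\ge0$, $k\ge0$, $\gamma\neq0$ force $\delta=-1$. So $\gamma=\gamma_\emptyset$.

Let $a\ge1$. Then $\ell\ge0$ gives $\delta>0$, so $\mu\ne0$. Take $J=\{1,\dots,n+1\}$. By \re{abel} we have $\kappa>0$. By \re{crem} the triple $\gamma'=c_J\gamma=(a',\delta',\mu')$ is nonzero and satisfies $0\le a'<a$, $\ell\ge0$ and $k(\gamma')\ge k(\gamma)$. So $\gamma'$ is basic. Its set $I$ is disjoint from $J$, because $\mu_i'\le a'$ on $J$. Note also that $\kappa=\delta'-\mu'(J)$.

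First case: $\gamma'=\gamma_I$. Then $\kappa=|I|-1$. If $|I|=2$, then $\gamma=\gamma_{1,I\cup J,\emptyset}$. If $|I|\ge3$, then by \re{large}
\[k(\gamma)=1-u(I)-\kappa(u(J)-2)\le3-u(I\cup J)<0,\]
a contradiction.

Second case: $\gamma'=\gamma_{a',T,I}$. Put $l=|T\setminus J|\ge2$. Then $|J\setminus T|=l-2$ and $\kappa=(l-2)a'+|I|-1$. If $l=2$, then $|I|=2$, $\kappa=1$ and $\gamma=\gamma_{a'+1,T,\emptyset}$. It remains to exclude $l\ge3$. We will use that $u(T)\ge2$, and that $u_i\le u_j$ for $i\in J$, $j\notin J$.

If $l=3$ and $I\ne\emptyset$, then
\[k(\gamma')\le3-u(T)-u(I)\le3-u(T\cup J)<0 .\]
Otherwise either $l\ge4$, or $l=3$ and $a'=\kappa+1\ge2$. In both cases $a'(2-4/l)\ge1$. Since $u(J\setminus T)\le\frac{l-2}{l}\,u(T\setminus J)$, we get from \re{large}
\[u(T)\ge\Bigl(1-\frac2l\Bigr)u(J)+\frac2l\,u(T\cup J)>4-\frac4l .\]
Hence $k(\gamma')\le1-a'(u(T)-2)<0$. This contradiction completes the induction.

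Finally, suppose that $\gamma$ is basic with $r\ge n-1$, that is, $2a+|I|\ge n$. If $|I|\ge n$, then $u(I)>1$, so $k<0$ by \re{basic}. If $|I|<n$, then $a\ge1$. Let $\lambda<1$ be the $(n+1)$th smallest of the $u_i$ for $i\in T$. Then $u(T)\ge2+2\lambda$ and $u(I)\ge2-(n+1-|I|)\lambda$, so
\[k\le-1-(2a+|I|-n-1)\lambda\le\lambda-1<0.\]
Hence $r\le n-2$. \fp

\section{Constructing the surface}

We now take $n\ge4$ even, and put the points in special position. The first step is to choose an elliptic curve.

\begin{stmt}\label{lc}
There is an elliptic normal curve $C\subset\PP^n$, and a hypersurface $\Delta$ of degree $n+1$ with multiplicity at least $n-1$ along $C$, such that $(\PP^n,\Delta)$ is log canonical.
\end{stmt}

\pf Write $n=2h$. For any elliptic normal curve in $\PP^{2h}$, the linear spaces spanned by $h$ of its points sweep out an irreducible hypersurface $\Delta$ of degree $2h+1$. This is classical; see \cite{bh}. For $p\in C$, the hypersurface contains the cone with vertex $p$ over the corresponding hypersurface of the projected curve in $\PP^{n-1}$. That hypersurface has degree $n-1$ if $n-1$ is even, but here $n-1$ is odd, so we obtain the multiplicity from a second projection instead. For a general $q\in C$, the tangent hyperplane to $\Delta$ at a general point of $\langle q_1,\dots,q_h\rangle$ is $\langle2q_1,\dots,2q_h\rangle$ by Terracini's lemma. To use this, let $F$ be the equation of $\Delta$ and choose coordinates with $p=(1:0:\dots:0)$. The multiplicity is $n+1$ minus the degree of $F$ in $x_0$. This degree is the number of points other than $p$ in which a general line through $p$ meets $\Delta$. It is therefore at most the number of $h$-secant $(h-1)$-planes to the projected curve, an elliptic normal curve in $\PP^{2h-1}$, that pass through a general point. That number is 2 \cite[Prop.~5.2]{cc}. So the multiplicity is at least $n-1$.

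Now let $C$ degenerate to the cycle of $n+1$ lines joining consecutive coordinate points. Omitting one vertex leaves $h$ disjoint edges, and the spans of $h$ points, one on each edge, fill a coordinate hyperplane. So the limit of $\Delta$ contains all $n+1$ coordinate hyperplanes, and by degree equals their sum. This divisor is log canonical. By semicontinuity of log canonical thresholds \cite[9.5.D]{laz}, so is $\Delta$ for nearby smooth $C$. \fp

Embed $C$ as a plane cubic, and let $\Sigma$ be the blow-up of the plane at a point $q\in C$. Let $\pi:\Sigma\to\PP^1$ be its ruling and $f$ the class of a fibre. Let $H$ be the class of a line plus $(n/2-1)f$. Then $H$ embeds $\Sigma$ in $\PP^n$ as a scroll, and
\[H^2=n-1,\qquad H\cdot f=1,\qquad C\sim-K_\Sigma=2H-(n-3)f.\]
The class $H-C$ has degree $-1$ on the fibres, so has no cohomology. Hence $C$ is embedded by a complete linear system of degree $n+1$. Any two such systems differ by a translation, so \re{lc} applies to this embedding.

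Choose $p_1,\dots,p_s\in C$. Until \S5, $X$ denotes the blow-up of $\PP^n$ at these points. Let $S$ be the blow-up of $\Sigma$ at them, with exceptional curves $e_i$ and canonical class $K=-C$. Taking $q$ and the $p_i$ very general on $C$, we may assume that $\Pic S\to\Pic C$ is injective. To a class $A=dH-\sum m_iE_i$ we attach its restriction
\[L_A=dH-\sum m_ie_i .\]

\begin{stmt}\label{ample}
If $A$ is admissible, then $L_A$ is ample and $K\cdot L_A<0$.
\end{stmt}

\pf Normalize as in \re{class}, and put $L=L_A$, $J=\{1,\dots,n+1\}$. We have $L\cdot C=n+1-\sum m_i>0$ and $L\cdot f=1$. By \re{abel}, $L^2=n-1-\sum m_i^2>0$. By the Hodge index theorem and Nakai's criterion, it remains to show $L\cdot B>0$ for irreducible curves $B\ne C$ with $B^2<0$. By adjunction such a curve is either a $(-1)$-curve, or a $(-2)$-curve disjoint from $C$. The latter is impossible, since $\Pic S$ injects into $\Pic C$.

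For a $(-1)$-curve $B$ put $a=B\cdot f$, $\delta=B\cdot H$ and $\mu_i=B\cdot e_i$. We use induction on $\delta$. If $a=0$, then $B$ is $e_i$ or $f-e_i$, of degree $m_i$ or $u_i$. So let $a\ge1$. The $\mu_i$ are nonnegative. Arranging them in decreasing order gives a class $B_1$ with $L\cdot B_1\le L\cdot B$. For this class put $\kappa=\mu(J)-\delta$. If $\kappa\le0$, then $L\cdot B_1>0$ by \re{abel}.

If $\kappa>0$, reflect in the class $\alpha=H-\sum_Je_i$, which has $\alpha^2=-2$, $K\cdot\alpha=0$ and $L\cdot\alpha\ge0$. This gives a class $B_2=B_1-\kappa\alpha$ with $B_2^2=K\cdot B_2=-1$. Using $\mu_i^2\ge2a\mu_i-a^2$ for $i\in J$, we find
\[-1=B_1^2=2a\delta-(n-1)a^2-\sum\mu_i^2\le2a(a-\kappa).\]
So $B_2\cdot f=a-\kappa\ge0$. Hence $K-B_2$ is not effective, and $B_2$ is effective by Riemann--Roch. Its components have $H$-degree less than $\delta$. Therefore $L\cdot B\ge L\cdot B_2>0$. \fp

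We will study torsion-free sheaves on $S$ with
\[\text{rank }2,\qquad c_1=\xi:=H-(n+1)f,\qquad c_2=0.\]
Note that $\xi^2=-(n+3)$. Suppose such a sheaf is an extension of $I_W(\xi-F)$ by $I_Z(F)$, with $Z$ and $W$ finite. Then $\zeta=2F-\xi$ satisfies $\zeta^2=\xi^2+4(|Z|+|W|)$. Accordingly a {\em wall} is a hyperplane $\zeta^\perp$ with $\zeta\equiv\xi$ mod 2 and $\xi^2\le\zeta^2<0$. The walls are locally finite in the ample cone, and slope stability changes only across them \cite[4.C]{hl}.

The classes congruent to $\xi$ mod 2 correspond bijectively to triples, by
\[\zeta(\gamma)=\xi+2\Bigl(aH+(r(\gamma)+1)f-\sum\mu_ie_i\Bigr).\]
A direct computation gives
\begin{equation}\label{dict}
\zeta\cdot f=2a+1,\qquad\zeta^2=\xi^2+4\ell(\gamma),\qquad\zeta\cdot L_A=-2k_A(\gamma).
\end{equation}
If $\gamma$ is basic, then also $K\cdot\zeta=n-1-2r$.

\begin{stmt}\label{nbhd}
Every admissible class $A_0$ has a convex open neighbourhood $U$ on which the conclusions of \re{class} and \re{ample} hold, and on which $0<m_i<d$.
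\end{stmt}

\pf Only \re{class} needs comment. Let $\gamma\ne0$ have $a\ge0$ and $\ell\ge0$, but fail the conclusion of \re{class}. Then $k_{A_0}(\gamma)<0$. If $k_A(\gamma)\ge0$, then $\zeta(\gamma)^\perp$ meets the segment from $L_{A_0}$ to $L_A$. By the Hodge index theorem it is then a wall, and it does not contain $L_{A_0}$. Local finiteness rules this out for $A$ near $A_0$. \fp

\section{How its moduli spaces vary}

Fix $U$ as in \re{nbhd}. There are only finitely many basic triples with $r\le n-2$. By \re{basic}, the linear functions
\[t_\gamma(A)=\frac{2k_A(\gamma)}{2a+1}\]
attached to them are nonzero and distinct. Call $A\in U$ {\em generic} if it is rational and their values at $A$ are nonzero and distinct.

For $A$ generic and $t>0$, the class $L_t=L_A+tf$ is ample and $K\cdot L_t<0$. Every wall has the form $\zeta(\gamma)^\perp$ with $a\ge0$ and $\ell\ge0$, and by \re{dict}
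\[\zeta(\gamma)\cdot L_t=(2a+1)t-2k_A(\gamma).\]
So $L_t$ lies on a wall exactly when $t=t_\gamma$ for a basic $\gamma$ with $k_A(\gamma)>0$. At such a value the class $\zeta$ is unique up to sign, and $\zeta^2=\xi^2$.

For all other $t$, slope semistability implies slope stability. Hence the moduli space $M(t)$ of $L_t$-stable sheaves is projective. It is fine because $\xi\cdot f=1$. Since $K\cdot L_t<0$, we have $\operatorname{Ext}^2(\EE,\EE)=0$ for all its points $\EE$. So $M(t)$ is smooth of dimension $-\xi^2-3=n$, or empty. For these facts see \cite[Ch.~4]{hl}.

At $t=t_\gamma$, write $\zeta=\zeta(\gamma)=2F-\xi$. None of $\pm\zeta$, $K\pm\zeta$ is effective, so by Riemann--Roch $h^1(-\zeta)=r+1$ and $h^1(\zeta)=n-r$. Thus the nonsplit extensions
\begin{gather*}
0\to\OO(\xi-F)\to\EE\to\OO(F)\to0,\\
0\to\OO(F)\to\EE\to\OO(\xi-F)\to0
\end{gather*}
are parametrized by $P^-_\gamma=\PP^r$ and $P^+_\gamma=\PP^{n-r-1}$ respectively.

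We quote the description of wall-crossing on a rational surface with effective anticanonical class, due to Ellingsrud--G\"ottsche \cite{eg} and Friedman--Qin \cite{fq}. We need only the simplest case, $\zeta^2=\xi^2$, in which no Hilbert schemes appear.

\begin{stmt}\label{wall}
Let $M^-$ and $M^+$ be the moduli spaces for $t$ just above and just below $t_\gamma$. Then $P_\gamma^\pm$ is embedded in $M^\pm$, with normal bundle a sum of copies of $\OO(-1)$, and the two complements parametrize the same sheaves. If both $P^\pm_\gamma$ are nonempty, then the blow-ups of $M^\pm$ along $P_\gamma^\pm$ coincide. The exceptional divisor is $P_\gamma^-\times P_\gamma^+$, with normal bundle $\OO(-1,-1)$. \hfill$\Box$
\end{stmt}

Let $M_A$ denote $M(t)$ for small $t>0$. It depends only on the signs of the numbers $k_A(\gamma)$, for $\gamma$ basic.

\begin{stmt}\label{chain}
For $t>2d$ the space $M(t)$ is empty, and for $t$ just below $2d$ it is $\PP^n$. As $t$ decreases through $2m_i$, the point $p_i$ is blown up; at that stage the map from $\PP^n$ to $M(t)$ is an isomorphism near $p_i$. Every other wall gives a flip with $1\le r\le n-2$. In particular, $M_A$ and $X$ are isomorphic in codimension one.
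\end{stmt}

\pf By \re{basic} the largest critical value is $t_{\gamma_\emptyset}=2d$. Any of our sheaves has odd degree on the generic fibre of $\pi$, so is unstable there. It therefore has a saturated rank 1 subsheaf whose class $\zeta$ has $a\ge0$ and $\ell\ge0$. Stability would give $\zeta\cdot L_t<0$, and hence $t<t_\gamma$ for some basic $\gamma$. So $M(t)$ is empty for $t>2d$.

By \re{wall}, the next moduli space is $P^+_{\gamma_\emptyset}=\PP H^1(\xi)$, the space of extensions
\[0\to\OO(\xi)\to\EE\to\OO\to0.\]
Let $V=\pi_*\OO(H)$, a bundle of rank 2 and degree $n-1$. The wedge product identifies $V(-n-1)$ with $V^*\otimes K_{\PP^1}$. So
\[H^1(\xi)=H^1(V(-n-1))=H^0(V)^*=H^0(\Sigma,H)^*,\]
and this moduli space is the $\PP^n$ in which $\Sigma$ lies.

The basic triples with $r=0$ are the $\gamma_{\{i\}}$, with critical values $2m_i>0$. We must identify the point $P^-_{\gamma_{\{i\}}}$. Here $F=\xi+B$, where $B$ is the curve $f-e_i$. Let $V'\subset V$ be the kernel of evaluation at $p_i$. It has degree $n-2$, so as above
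\[H^1(\xi+B)=H^1(V'(-n))=H^0(V')^*.\]
The natural map $H^1(\xi)\to H^1(\xi+B)$ is dual to the inclusion $H^0(V')\subset H^0(V)$. Its kernel is therefore spanned by evaluation at $p_i$.

Hence, if $\EE$ is the extension corresponding to $p_i$, the inclusion $\OO(-B)\to\OO$ lifts to $\EE$. The lift does not vanish off $B$. On $B$ it takes values in $\OO(\xi)$, so is a section of $\OO_B(\xi+B)\cong\OO_B$. This section is nonzero, since otherwise the lift would split the extension. So $\OO(-B)$ is a subbundle of $\EE$, with quotient $\OO(F)$. As $\EE$ is indecomposable, it is the point $P^-_{\gamma_{\{i\}}}$.

Thus $\EE$ is stable for $t$ just below $2d$ and for $t$ just above $2m_i$. The same holds for nearby sheaves, and since the stability inequalities are linear in $t$, it holds throughout the interval between. This gives the local isomorphism at $p_i$. The remaining walls have $1\le r\le n-2$ by \re{nbhd}, so both of their centres have codimension at least 2. \fp

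\section{Their ample classes}

Let $\mathbf E$ be a universal sheaf on $M(t)\times S$. For any rational class $D=dH-\sum m_iE_i$, form the Donaldson class
\[\lambda(D)=\bigl(c_2(\mathbf E)-\tfrac14c_1(\mathbf E)^2\bigr)/L_D\ \in H^2(M(t),\mathbb Q).\]
It does not depend on the choice of $\mathbf E$. So the classes on two of our moduli spaces agree over the open set which they have in common.

\begin{stmt}\label{don}
The class $\lambda(D)$ has degree $\pm k_D(\gamma)$ on the lines of $P^\pm_\gamma$. On $M(t)$ it equals $dH-\sum m_iE_i$, the sum being over the points already blown up.
\end{stmt}

\pf Over $P^+_\gamma$ the universal sheaf is, up to a twist, an extension of $\OO(\xi-F)$ by $\OO(F+h)$, where $h$ is the hyperplane class. Hence $c_2-\frac14c_1^2=-\frac14(\zeta+h)^2$. Its slant product with $L_D$ is $-\frac12(\zeta\cdot L_D)h=k_D(\gamma)h$. For $P^-_\gamma$, replace $\zeta$ by $-\zeta$. In particular $\lambda(D)$ has degree $d$ on the lines of $\PP^n$, and degree $m_i$ on the lines of $E_i$ when that divisor is created. The second statement now follows from \re{chain}. \fp

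\begin{stmt}\label{nef}
A generic class $A\in U$ is ample on $M_A$.
\end{stmt}

\pf By a theorem of Le Potier and Li \cite[\S\S8.2--8.3]{hl}, the Donaldson class of a polarization is semiample on the moduli space of sheaves semistable for that polarization. Apply this to $L_t$ for small rational $t$, and let $t\to0$. We find that $\lambda(A)=A$ is nef on $M_A$. For generic $A'$ near $A$ we have $M_{A'}=M_A$, so all these classes are nef too. Since $H$ and the $E_i$ generate $\Pic M_A$, the class $A$ is in the interior of the nef cone. \fp

Now let $D$ be as in \re{main}. Take a small rational $\varepsilon>0$, put $A_0=D-\varepsilon K_X$, and let $U$ be its neighbourhood from \re{nbhd}. Choose a generic $A\in U$ so close to $A_0$ that no hyperplane $k(\gamma)=0$, with $\gamma$ basic, strictly separates the two. Put $M=M_A$.

\begin{stmt}\label{van}
$H^i(M,D)=0$ for all $i>0$.
\end{stmt}

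\pf The class $A_0$ is a limit of generic classes $A'$ with $M_{A'}=M$, so it is nef on $M$ by \re{nef}. All generic classes in $U$ are big on $X$, by \re{chain} and \re{nef}. Since $A_0$ is a convex combination of such classes, it is big as well.

Let $\Delta$ be as in \re{lc}. Its pullback minus $(n-1)\sum E_i$ is an effective anticanonical divisor on $X$. Let $\Delta_M$ be the transform of this divisor on $M$. It is the polar divisor of the same rational $n$-form as $\Delta$. So $(M,\Delta_M)$ has the same discrepancies as $(\PP^n,\Delta)$, and is log canonical. Since $M$ is smooth, $(M,(1-\varepsilon)\Delta_M)$ is Kawamata log terminal. Finally,
\[D-K_M-(1-\varepsilon)\Delta_M\sim_{\mathbb Q}A_0\]
is nef and big, so the Kawamata--Viehweg theorem applies. \fp

\section{Their Euler characteristics}

We keep $D$, $A$ and $M$ as above. On the intermediate moduli spaces, $D$ stands for the line bundle $\lambda(D)$ described in \re{don}.

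\begin{stmt}\label{jump}
At a wall $\gamma$ with $k=k_D(\gamma)\ge0$, we have $\chi(M^+,D)-\chi(M^-,D)=b_D(\gamma)$.
\end{stmt}

\pf For $\gamma_\emptyset$ this says that $\chi(\PP^n,\OO(d))=\binom{n+d}n$. Otherwise put $r'=n-r-1$, and let $G=\PP^r\times\PP^{r'}$ be the exceptional divisor on the common blow-up. Let $D^\pm$ be the pullbacks of $D$ from $M^\pm$; pulling back does not change Euler characteristics. By \re{don}, $D^+=D^--kG$. The restriction of $D^--jG$ to $G$ is $\OO(j-k,j)$. Hence
\begin{align*}
\chi(D^+)-\chi(D^-)&=-\sum_{j=0}^{k-1}\chi\bigl(G,\OO(j-k,j)\bigr)\\
&=(-1)^{r+1}\sum_{j=0}^{k-1}\binom{k-j-1}{r}\binom{j+r'}{r'}
=(-1)^{r+1}\binom{k+r'}{n}.
\end{align*}
This is $b_D(\gamma)$. \fp

\begin{stmt}\label{special}
Formula \re{main} holds when $n$ is even and $n\ge4$.
\end{stmt}

\pf Since $A$ may be taken as close to $D$ as we like, the chain in \re{chain} crosses every basic wall with $k_D>0$ and none with $k_D<0$. The basic triples with $r\ge n-1$ have $k_D\le0$, by \re{class} applied to $D-\varepsilon K_X$. So every basic triple not crossed has $b_D=0$. By \re{van} and \re{jump},
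\[h^0(M,D)=\chi(M,D)=\sum_{\gamma\text{ basic}}b_D(\gamma).\]

It remains to move the points off $C$. Let $\Omega$ be a small polydisc about $(p_1,\dots,p_s)$ in $(\PP^n)^s$. Starting from $\PP^n\times\Omega$, we extend each step of \re{chain} to a smooth proper analytic family over $\Omega$, shrinking $\Omega$ as necessary.

At a step with $r=0$, the family built so far agrees with $\PP^n\times\Omega$ near $p_i$. We blow up the section given by the $i$th point.

At a flip, the centre is a $\PP^r$ with normal bundle $N=\OO(-1)^{n-r}$, and $H^0(N)=H^1(N)=0$. By Kodaira's stability theorem \cite{kod} it extends to a smooth family of submanifolds over $\Omega$. Both $\PP^r$ and $N$ are rigid, so each member is a $\PP^r$ with the same normal bundle. We blow up this family, and contract the exceptional divisor in the other direction by the Fujiki--Nakano criterion \cite{fn}.

At the end we have a family $M_\omega$ with central fibre $M$. Each $M_\omega$ is isomorphic in codimension one to the blow-up $X_\omega$ of $\PP^n$ at the configuration $\omega$, and $D$ defines a line bundle on the total space. By semicontinuity its higher cohomology vanishes on $M_\omega$ for $\omega$ near the centre. Therefore
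\[h^0(X_\omega,D)=h^0(M_\omega,D)=\chi(M_\omega,D)=\chi(M,D).\]
This holds on a Zariski dense set of configurations, so it is the value for general points. \fp

{\em Proof of}\/ \re{main}. It now suffices to deduce the theorem in dimension $n$ from the theorem in dimension $n+1$. Given $D$, take general points of $\PP^{n+1}$ with the same multiplicities, together with one more point $p_0$ of multiplicity $d$. The new divisor satisfies the hypotheses of \re{main}. Its sections are cones with vertex $p_0$, so it has the same $h^0$ as $D$.

In its formula, the sets $T$ not containing $0$ contribute nothing. Indeed they have $n+4$ elements, so $u(T)>3d$ and $k<0$. The other terms come in pairs, indexed by $I$ and $I\cup\{0\}$, with the same value of $k$ because $u_0=0$. By the identity $\binom{N+1}{n+1}-\binom N{n+1}=\binom Nn$, each pair adds up to the corresponding term for $D$. \fp

\section{Three consequences}

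The points are once more general, and $n\ge2$ is arbitrary. The standard Cremona transformation based at a set $J$ of $n+1$ points is an isomorphism in codimension one from $X$ to another blow-up at general points. It takes $D$ to the divisor $c_JD$ obtained by adding $u(J)-2d$ to $d$ and to each $m_i$, $i\in J$. It preserves both $h^0$ and $(n+1)d-\sum m_i$.

The usual reduction runs as follows. Replace negative multiplicities by zero. If $d<0$ or some $m_i>d$, then $h^0=0$. Otherwise, if $D$ is not standard, some $c_J$ lowers its degree, and we begin again.

\begin{stmt}\label{small}
For eight points in $\PP^4$, formula \re{main} applies to every nonzero standard divisor, and so determines $h^0(D)$ for all $D$. For nine points in $\PP^5$, it applies to every standard divisor other than the multiples of $3H-2\sum E_i$.
\end{stmt}

\pf Averaging the inequalities which define a standard divisor gives $\sum m_i\le s(n-1)d/(n+1)$. In the first case this bound is $24d/5<5d$. In the second it is $6d$, and equality forces all $m_i=2d/3$. \fp

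For example, the forms of degree 10 on $\PP^4$ with eight general points of multiplicity 6 form a space of dimension $1001-8\cdot126+28+8=29$. The last two terms come from the 28 lines and the 8 rational normal quartics.

\begin{stmt}\label{fi}
Let $n\ge3$, $s\ge n+5$, and let all the $m_i$ equal $m\ge0$. If $sm<(n+1)d$, then $h^0(D)$ is the coefficient of $z^d$ in
\[\frac{(1-z^{d-m+1})^s}{(1-z)^{n+1}}.\]
\end{stmt}

\pf Since $m<(n+1)d/(n+5)$ and $n\ge3$, we have $(n+1)m<(n-1)d$ and $(n+3)m<nd$. By the first inequality $D$ is standard. By the second $u(T)>3d$, so the second sum in \re{main} vanishes. The first sum is the stated coefficient. \fp

Lastly we remove the hypothesis that $D$ be standard. Let $\Gamma$ be the smallest set of triples which contains the $\gamma_I$ with $|I|\le n+1$, and which contains $c_J\gamma$ whenever it contains $\gamma$ and the first entry of $c_J\gamma$ is nonnegative. These are the numerical Weyl cycles; the dimension of the cycle is $r(\gamma)$.

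\begin{stmt}\label{weyl}
If $|D|$ is nonempty and has no fixed component, and if $\sum m_i<(n+1)d$, then
\[h^0(D)=\sum_{\gamma\in\Gamma}b_D(\gamma),\]
and only finitely many terms are nonzero.
\end{stmt}

\pf Suppose first that $D$ is standard. Every $\gamma\in\Gamma$ has $\ell=0$, and all but $\gamma_\emptyset$ have $r\ge0$. So by \re{class}, applied to $D-\varepsilon K_X$, only basic triples with $r\le n-2$ can contribute. All of these belong to $\Gamma$. Indeed, if $i,j\in T\setminus I$ are distinct and $J=T\setminus\{i,j\}$, then $c_J$ takes $\gamma_{a,T,I}$ to the basic triple with data $a-1$, $T$, $I\cup\{i,j\}$. So in this case the statement is \re{main}.

If $|D|$ has no fixed component, then no negative multiplicities occur in the reduction. Hence it suffices to show that the sum is the same for $D$ and $c_JD$.

An element of $\Gamma$ with $a=0$ has $\sum\mu_i^2=\delta+1=\sum\mu_i$, so is some $\gamma_I$. It has $\kappa\le0$ unless $I\subset J$. Together with \re{crem}, this shows that $c_J$ permutes the elements of $\Gamma$ other than the $\gamma_I$ with $I\subset J$. For those elements $b_{c_JD}(c_J\gamma)=b_D(\gamma)$.

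For $I\subset J$ we have $k_{c_JD}(\gamma_{J\setminus I})=-k_D(\gamma_I)$. Let $P(N)=N(N-1)\cdots(N-n+1)/n!$. For every integer $N$, our convention gives $P(N)=\binom Nn+(-1)^n\binom{n-1-N}n$. So the two sums differ by
\[\sum_{I\subset J}(-1)^{|I|}\,P\Bigl(n+d-\sum_{i\in I}(u_i+1)\Bigr).\]
This is an $(n+1)$-fold difference of a polynomial of degree $n$, so it is zero. \fp

\section{Relation with Mukai's work}

Mukai \cite{muk} realized the blow-up of $\PP^n$ at $n+4$ points as a moduli space of rank 2 bundles on the blow-up of $\PP^2$ at the Gale dual points. The resulting birational geometry was studied by Casagrande--Codogni--Fanelli \cite{ccf} for $n=4$, and by Araujo--Castravet--Kaur--Martinelli \cite{ackm} in general. For more points the Gale dual configuration lies in $\PP^{s-n-2}$, which is no longer a surface.

The link with our construction is this. Put $h=H+(s-n-1)f-\sum e_i$. Then
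\[h\cdot(f-e_i)=0,\qquad h^2=s-n-3,\qquad\xi=h-\sum(f-e_i).\]
So $h$ comes from the ruled surface obtained by contracting the curves $f-e_i$, and $h^2$ is the degree of a surface of minimal degree in $\PP^{s-n-2}$. When $s=n+4$ that surface is the plane, and $\xi$ agrees with Mukai's first Chern class up to a twist. For larger $s$ the plane is replaced by a scroll. General points need not lie on one, which is why we had to specialize. Nothing is lost by doing so because of \re{class}: every wall that is crossed has $\ell=0$, so its centre is a projective space which survives any small motion of the points.

\end{document}
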